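\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Short proofs for nested perfect necklaces]
{Short proofs of the Becher--Carton theorems on nested perfect necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In every integer base~$b$, Levin found a real number~$x$ for which the
  discrepancy of $(b^n x \bmod 1)_{1\le n\le N}$ is $O((\log N)^2/N)$.
  Becher and Carton traced this bound to the fact that the expansion of~$x$
  is made of nested perfect necklaces.  They also proved that, for $m$ a
  power of~$2$, the binary nested perfect necklaces of order~$m$ are the
  $2^{2m-1}$ affine ones.  This note gives short, self-contained proofs of
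  both theorems, without computing a determinant or solving a linear system.
  The main observation is that adding~$1$ to two integers does not move the
  lowest digit at which they differ.  This disposes of all carries at once.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The discrepancy of the first $N$ terms of a sequence $(x_n)_{n\ge0}$ in
$[0,1)$ is
\[
  D_N((x_n)_{n\ge0}) = \sup_J
  \left|\frac{\#\{n : 0\le n<N,\ x_n\in J\}}{N}-|J|\right|,
\]
where $J$ ranges over the intervals $[\alpha,\beta)\subseteq[0,1)$.  By a
theorem of Schmidt~\cite{Schmidt}, it is never $o((\log N)/N)$.  Let $b\ge2$
be an integer.  Normality of a real number~$x$ to base~$b$ means that the
discrepancy of the fractional parts $\{b^nx\}$ tends to zero.
Levin~\cite{Levin} reached the rate $O((\log N)^2/N)$ with a number built
from the Pascal triangle modulo~$2$.  Becher and Carton~\cite{BC} explained
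his construction by means of the perfect necklaces of \'Alvarez, Becher,
Ferrari and Yuhjtman~\cite{ABFY}.

We recall the definitions.  Words are written over an alphabet~$A$ of $b$
symbols and positions are counted from~$0$.  Fix a modulus~$m$ and a word~$w$
whose length is a multiple of~$m$.  The \emph{$k$-window} of~$w$ at
position~$i$ is the pair formed by $i\bmod m$ and the word of length~$k$ that
is read from position~$i$, going around~$w$ cyclically.  There are $mb^k$
possible pairs.  A word of length $mb^k$ is a \emph{$(k,m)$-perfect necklace}
if its $k$-windows are pairwise distinct, so that each pair occurs exactly
once.  It is a \emph{$(k,m)$-nested perfect necklace} if, for every
$1\le\ell\le k$, cutting it into consecutive blocks of length $mb^\ell$ gives
only $(\ell,m)$-perfect necklaces.  For example, the binary word
\[
  0000\ 1111\ 1010\ 0101\ 0110\ 1001\ 1100\ 0011
\]
is a $(3,4)$-nested perfect necklace.

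We prove the two theorems of~\cite{BC}.  The blocks of Levin's number and the
affine necklaces are defined in Section~\ref{sec:affine}.

\begin{theorem}[Becher and Carton]\label{thm:1}
  Let $b\ge2$.  For each $m=2^d$, Levin's block of order~$m$ in base~$b$ is
  an $(m,m)$-nested perfect necklace.  Moreover, if the base~$b$ expansion
  of~$x$ consists of any $(m,m)$-nested perfect necklaces, one for each of
  $m=1,2,4,\ldots$ in turn, then
  $D_N((\{b^nx\})_{n\ge1})=O((\log N)^2/N)$.
\end{theorem}

\begin{theorem}[Becher and Carton]\label{thm:2}
  Let $m=2^d$ with $d\ge0$.  A binary word is an $(m,m)$-nested perfect
  necklace if and only if it is an $(m,m)$-affine necklace.  The number of
  these words is $2^{2m-1}$.
\end{theorem}

To show that affine necklaces are perfect, Becher and Carton extend Levin's
method.  They prove by elimination that two families of submatrices are
invertible.  Then they follow the two borders of the matrix to solve a pair
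of linear systems coupled by a carry \cite[Lemmas 4 and~5,
Proposition~7]{BC}.  Hofer and Larcher~\cite{HL} use the same scheme in prime
bases.  For Levin's number in an arbitrary base, the method needs
determinants over~$\Z$, which were supplied by Mereb~\cite{Mereb}.

Here all of this is replaced by a lemma on runs of zeros
(Lemma~\ref{lem:zeros}) and a comparison of two differences
(Proposition~\ref{pro:aff2nes}).  The comparison is the main new step.  The
lemma is essentially known.  For $b=2$ it is a case of the classical fact
that a word in a cyclic code of dimension~$k$ is determined by any $k$
consecutive symbols.  Over any field it is the cyclic border-regularity
obtained by Hofer \cite[Proposition~3.3, Example~4.1]{Hofer}, who splits the
positions into residue classes.  Our proof uses that splitting with just two
classes.

For the converse we keep the plan of~\cite{BC}, an induction on~$k$ using the
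de Bruijn-like graphs of~\cite{ABFY}.  However, we identify the two
continuations of a necklace directly.  A remark on cosets takes the place of
the study of rotations in \cite[Lemmas 10 and~11]{BC}, and no comparison of
cardinalities is needed.  Lemma~\ref{lem:graph} also settles a point about
the junction of two necklaces that is passed over in \cite[Lemma~12]{BC}.  A
manuscript of Becher and Wodka on three symbols is cited in~\cite{Hofer}; we
have not seen it.

Theorem~\ref{thm:2} is the case $k=m$ of Propositions~\ref{pro:aff2nes},
\ref{pro:nes2aff} and~\ref{pro:count}.  The first assertion of
Theorem~\ref{thm:1} is a case of Proposition~\ref{pro:aff2nes}.  The second
comes from Levin's counting argument, which we include for completeness in
the form given in \cite[Theorem~1]{HL}.

\begin{proof}[Proof of the discrepancy bound]
  Fix an interval~$J$.  Call \emph{error} of a factor of the expansion the
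  number $\bigl|\#\{n\in P:\{b^nx\}\in J\}-|P|\,|J|\bigr|$, where $P$ is its
  set of positions.  Suppose that the factor is an $(\ell,m)$-perfect
  necklace with $\ell\le m$.  Its $\ell$-window at each position names a
  $b$-adic interval of length $b^{-\ell}$, and each such interval is named
  $m$ times.  Except possibly at the last $\ell-1$ positions, $\{b^nx\}$ lies
  in the interval named at~$n$.  Since $J$ contains at least $b^\ell|J|-2$ of
  these intervals and meets at most $b^\ell|J|+2$, the error is at most
  $2m+\ell\le3m$.

  Let position~$N$ fall in the necklace of order $m\ge2$.  The first $N$
  digits split into the earlier necklaces, at most $b-1$ blocks that are
  $(\ell,m)$-perfect for each $\ell=m-1,\ldots,1$, and fewer than $bm$
  further digits.  Their error is thus at most
  \[
    3(1+2+4+\cdots+m/2)+3m(b-1)(m-1)+bm\le3bm^2.
  \]
  The preceding necklace gives $N\ge b^{m/2}$, so this is at most
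  $12b(\log_bN)^2$.  Starting the sequence at $n=1$ changes each count by at
  most~$1$.
\end{proof}

\section{Affine necklaces}\label{sec:affine}

From now on $m=2^d$ and $A=\Z/b\Z$.  A word $a_0\cdots a_{m-1}$ is also
regarded as a column vector and as the polynomial $\sum_i a_it^i$.  Consider
the matrices over~$A$ given by
\[
  M_0=(1),\qquad
  M_{d+1}=\begin{pmatrix}M_d&M_d\\0&M_d\end{pmatrix}.
\]
Let $c_0,\ldots,c_{m-1}$ be the columns of~$M_d$, numbered from right to
left.  Passing from $M_d$ to~$M_{d+1}$ multiplies these columns by $1+t^m$
and puts an unchanged copy of them on the left.  Hence
\begin{equation}\label{eq:c}
  c_j=\prod_s\bigl(1+t^{2^s}\bigr),
\end{equation}
where the product is over those $0\le s<d$ for which the binary digit of~$j$
of weight~$2^s$ is~$0$.  So $c_j$ is monic of degree $m-1-j$ and has constant
term~$1$.  Its coefficient of~$t^i$ is~$1$ if $i$ and~$j$ share no binary
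digit~$1$, that is, if $\binom{i+j}{j}$ is odd, and it is~$0$ otherwise.

Let $1\le k\le m$.  Choose a word $z\in A^m$ and \emph{shifts}
$\eta_0,\ldots,\eta_{k-1}$ such that $\eta_0=0$ and
$\eta_{j+1}-\eta_j\in\{0,1\}$.  When $b>2$ we require all shifts to be zero.
Put $g_j=t^{\eta_j}c_j$.  Since $\eta_j\le j$, this is a word of length~$m$,
namely the column~$c_j$ rotated down $\eta_j$ places.  Write
$n=\sum_j e_j(n)b^j$ in base~$b$.  The \emph{$(k,m)$-affine necklace} with
these parameters is the concatenation of the \emph{segments}
\begin{equation}\label{eq:y}
  y_n=z+\sum_{j<k}e_j(n)\,g_j,\qquad n=0,1,\ldots,b^k-1.
\end{equation}

For $b=2$ these are the affine necklaces of~\cite{BC}: the matrix denoted
there by $M_d^{n_1,\ldots,n_m}$ is $(g_{m-1},\ldots,g_0)$, with
$n_{m-j}=\eta_j$.  The example in the introduction has $z=0$ and shifts
$0,0,1$, so that $g_0=1111$, $g_1=1010$ and $g_2=0110$.  In any base,
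\emph{Levin's block of order~$m$} is the case where $k=m$, $z=0$ and all
shifts are zero.  The number in \cite[Theorem~2]{Levin} is obtained by
writing these blocks one after another, for increasing~$d$.

For $0\le k\le m$, let $V_k$ be the set of $A$-linear combinations of
$c_0,\ldots,c_{k-1}$.  In particular, $V_0=\{0\}$.

\begin{lemma}\label{lem:columns}
  The words $g_j$ have the following properties.
  \begin{enumerate}
  \item[(a)] The word $g_j$ vanishes outside the interval of positions
    $I_j=[\eta_j,\,\eta_j+m-1-j]$ and equals~$1$ at its endpoints.  The
    interval $I_{j+1}$ is $I_j$ with one endpoint removed.
  \item[(b)] We have $g_j\in V_{j+1}$.  If $b=2$, then
    $g_j=t^{\eta_j}(1+t)^{m-1-j}$ and $g_j\notin V_j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first part of~(a) follows from~\eqref{eq:c}.  The endpoint removed is
  the right one if $\eta_{j+1}=\eta_j$, and the left one otherwise.  For
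  $b>2$, (b) holds because $g_j=c_j$.  For $b=2$ we have
  $1+t^{2^s}=(1+t)^{2^s}$, so $c_j=(1+t)^{m-1-j}$.  Thus $V_k$ consists of
  the multiples of $(1+t)^{m-k}$ of degree less than~$m$, which gives~(b).
\end{proof}

\section{Every affine necklace is nested perfect}

\begin{lemma}\label{lem:zeros}
  Let $0\le k\le m$.  If $f\in V_k$ has $k$ cyclically consecutive zeros,
  then $f=0$.
\end{lemma}
\begin{proof}
  We use induction on~$d$, the case $d=0$ being trivial.  Let $d\ge1$ and
  mark with a prime the objects for the modulus~$m/2$.  By~\eqref{eq:c},
  \[
    c_{2j}(t)=(1+t)\,c'_j(t^2),\qquad c_{2j+1}(t)=c'_j(t^2).
  \]
  Therefore the words $E$ and~$O$ read at the even and at the odd positions
  of~$f$ satisfy
  \[
    E,\,O\in V'_{\lceil k/2\rceil},\qquad E-O\in V'_{\lfloor k/2\rfloor}.
  \]
  One of $E$ and~$O$ has $\lceil k/2\rceil$ cyclically consecutive zeros and
  the other has $\lfloor k/2\rfloor$.  The former is zero by induction.  The
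  latter then lies in $V'_{\lfloor k/2\rfloor}$, so it is zero by induction
  too.
\end{proof}

\begin{proposition}\label{pro:aff2nes}
  For $1\le k\le m$, every $(k,m)$-affine necklace is $(k,m)$-nested perfect.
\end{proposition}
\begin{proof}
  When the necklace is cut into blocks of $b^\ell$ segments, the digits
  $e_j(n)$ with $j\ge\ell$ are constant on each block.  Absorbing their terms
  into~$z$ shows that each block is $(\ell,m)$-affine.  So we only have to
  prove that a $(k,m)$-affine necklace is $(k,m)$-perfect.

  Take two indices $n\ne n'$ and, with all indices reduced modulo~$b^k$, put
  \[
    f=y_n-y_{n'},\qquad h=y_{n+1}-y_{n'+1}.
  \]
  As $k\le m$, a window starting in~$y_n$ lies within $y_ny_{n+1}$.  If it
  were equal to a window starting in~$y_{n'}$, the concatenation of $f$
  and~$h$ would contain $k$ consecutive zeros.  We show that it does not.

  Let $b^r$ be the largest power of~$b$ dividing $n-n'$, so that $r<k$.  The
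  lowest digit at which $n$ and~$n'$ differ has index~$r$.  The same holds
  for $n+1$ and~$n'+1$, which have the same difference modulo~$b^k$.  Hence
  each of $f$ and~$h$ has the form
  \[
    a_rg_r+a_{r+1}g_{r+1}+\cdots+a_{k-1}g_{k-1}\qquad\text{with }a_r\ne0.
  \]
  By Lemma~\ref{lem:columns}(a), one endpoint of~$I_r$ lies in none of
  $I_{r+1},\ldots,I_{k-1}$.  Both $f$ and~$h$ are nonzero there, and both
  vanish outside~$I_r$.  So \emph{$f$ and~$h$ have the same number of leading
  zeros or the same number of trailing zeros}.

  The run of zeros at the junction consists of the trailing zeros of~$f$ and
  the leading zeros of~$h$.  In the first case it is as long as a cyclic run
  of zeros of~$f$, and in the second case as long as one of~$h$.  Every other
  run lies inside $f$ or inside~$h$.  Both words are nonzero and belong
  to~$V_k$ by Lemma~\ref{lem:columns}(b).  By Lemma~\ref{lem:zeros}, all
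  these runs are shorter than~$k$.
\end{proof}

\section{Every binary nested perfect necklace is affine}

In this section $b=2$.  For $1\le k<m$ put $L=m2^k$.  As
in~\cite{ABFY,BC}, consider the directed graph whose $L$ vertices are the
possible $k$-windows and whose $2L$ edges are the possible $(k+1)$-windows.
The edge $(i,a_0\cdots a_k)$ goes from $(i,a_0\cdots a_{k-1})$ to
$(i+1,a_1\cdots a_k)$.  Read cyclically, a $(k,m)$-perfect necklace traces a
Hamiltonian cycle.  A $(k+1,m)$-perfect necklace traces an Eulerian circuit,
which visits each vertex twice.

Joining two necklaces $u$ and~$v$ alters the windows that go around their
ends.  For this reason their cycles may share an edge even though $uv$ is
perfect, as happens for $k=1$, modulus~$3$, $u=000\,111$ and $v=101\,010$.
The next lemma rules this out when the edges not used by~$u$ form a single
Hamiltonian cycle.

\begin{lemma}\label{lem:graph}
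  Let $1\le k<m$ and let $u$, $u^*$ and $v$ be $(k,m)$-perfect necklaces.
  Suppose that $u$ and~$u^*$ have no $(k+1)$-window in common and that $uv$
  is $(k+1,m)$-perfect.  Then $v$ is a rotation of~$u^*$ by a multiple
  of~$m$.
\end{lemma}
\begin{proof}
  Colour the cycle of~$u$ red and the cycle of~$u^*$ blue.  Every edge gets
  exactly one colour.  Let $p$ be the longest common prefix of $u$ and~$v$,
  and $s$ their longest common suffix.  The word $sp$ occurs at both
  junctions of the circular word~$uv$, at positions congruent modulo~$m$.
  Hence $|s|+|p|\le k$.

  Suppose that $|s|+|p|\le k-2$.  Choose a suffix~$s'$ and a prefix~$p'$
  of~$u$ with $|s'|>|s|$, $|p'|>|p|$ and $|s'|+|p'|=k$.  We look in~$uv$ for
  the window $(-|s'|\bmod m,\,s'p')$.  It does not lie inside~$u$, because
  its one occurrence in the necklace~$u$ goes around the end.  It lies
  inside~$v$ at most once.  Since $k<m$, it can cross a junction only between
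  $s'$ and~$p'$, and this is impossible because $v$ neither begins with~$p'$
  nor ends with~$s'$.  So the Eulerian circuit of~$uv$ visits this vertex at
  most once, a contradiction.

  The factor $s\,u\,p$ of the circular word~$uv$ therefore traces a red path
  whose number of edges, $L+|s|+|p|-k$, is $L-1$ or~$L$.  By the maximality
  of $s$ and~$p$, the edges of the circuit just before and just after this
  path are blue.  If the path missed a red edge $X\to Y$, the rest of the
  circuit would consist of a nonempty blue walk from $X$ to~$X$, that edge,
  and a nonempty blue walk from $Y$ to~$Y$.  Each of the two walks would use
  the whole blue cycle, which is impossible.  So the path contains all red
  edges and $|s|+|p|=k$.  The rest of the circuit is then the blue cycle, and
  it spells $s\,v\,p$.  Thus $v$ is read in the circular word~$u^*$ from a
  position divisible by~$m$.
\end{proof}

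\begin{proposition}\label{pro:nes2aff}
  For $1\le k\le m$, every binary $(k,m)$-nested perfect necklace is
  $(k,m)$-affine.
\end{proposition}
\begin{proof}
  We use induction on~$k$.  A $(1,m)$-perfect necklace is a word~$z$ followed
  by its complement $z+c_0$, so it is affine.  Let $1\le k<m$ and let $uv$ be
  a $(k+1,m)$-nested perfect necklace with halves $u$ and~$v$.  Both halves
  are $(k,m)$-affine by induction.  Let $\eta=\eta_{k-1}$ be the last shift
  of~$u$.

  The choice $\eta_k=\eta$ extends $u$ to a $(k+1,m)$-affine
  necklace~$uu^*$.  Here $u^*$ is the $(k,m)$-affine necklace obtained by
  adding $g=t^\eta(1+t)^{m-1-k}$ to every segment of~$u$.  The other choice,
  $\eta_k=\eta+1$, adds $tg=g+g_{k-1}$ instead, and so it gives $u^*$ with
  its two halves exchanged.  We must show that $v$ is one of these two words.

  The word~$g$ begins with $\eta$ zeros and ends with $k-\eta$ zeros.  Hence
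  $u$ and~$u^*$ agree in their first $\eta$ and in their last $k-\eta$
  symbols.  A $(k+1)$-window across a junction of~$uu^*$ has at most $k-\eta$
  symbols before the junction or at most $\eta$ symbols after it.  So the two
  junction windows in a given class modulo~$m$ are, in some order, the
  windows of that class going around the ends of $u$ and of~$u^*$.
  Consequently the $(k+1)$-windows of~$uu^*$, counted with multiplicity, are
  those of~$u$ together with those of~$u^*$.  They are distinct by
  Proposition~\ref{pro:aff2nes}.  By Lemma~\ref{lem:graph}, $v$ is a rotation
  of~$u^*$ by a whole number of segments.

  By \eqref{eq:y} and Lemma~\ref{lem:columns}(b), two segments of a
  $(k,m)$-affine necklace are congruent modulo~$V_{k-1}$ exactly when they
  lie in the same half.  This applies to both $u^*$ and~$v$, so the rotation
  takes halves to halves.  It is therefore trivial or it exchanges the two
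  halves.
\end{proof}

\begin{proposition}\label{pro:count}
  For $1\le k\le m$, there are $2^{m+k-1}$ binary $(k,m)$-affine necklaces.
\end{proposition}
\begin{proof}
  There are $2^m$ choices for~$z$ and $2^{k-1}$ for the shifts.  The necklace
  determines them, since $z=y_0$ and $\eta_j$ is the number of leading zeros
  of $g_j=y_{2^j}-y_0$.
\end{proof}

\end{document}
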